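\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Xb}{\overline{X}}
\newcommand{\vol}[1]{\|{\wedge}#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\proof}{\noindent {\bf Proof:} }
\newcommand{\qed}{\hfill {\bf QED}\newline}

\begin{document}

\title{Slow parameter shifts in any dimension: Periodic tracking or entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}
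\maketitle

\begin{abstract}
We ask which invariant sets a single trajectory of $\dot x=f(x,\Lambda(rt))$ can track when the rate $r$ is small. We allow any dimension, any increasing parameter shift $\Lambda$, and arbitrary dynamics and bifurcations of the frozen system. For almost every real-analytic $f$, and outside a very thin set of rates, we prove a dichotomy at almost every slow time. Either the pullback attractor tracks one hyperbolic equilibrium or periodic orbit, or the sum of its positive finite-time Lyapunov exponents is at most the entropy of the invariant measures that it follows. There is no noise and no averaging over initial conditions. It follows that hyperbolic chaotic saddles and unstable quasi-periodic tori are not tracked for a slow time of order one. On a hyperbolic or Lorenz attractor, a trajectory that is not following a single equilibrium or periodic orbit has the statistics of the SRB measure, whatever bifurcations came before. The first alternative cannot be removed, because of delayed loss of stability, and the dichotomy is false for some exceptional $f$.
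\end{abstract}

\section{Introduction}

A system with slowly drifting parameters is expected to follow, or {\em track}, an attractor of the system with frozen parameters, and it is said to {\em tip} when it stops doing so. Ashwin, Perryman and Wieczorek \cite{APW} made this precise for a {\em parameter shift} between two asymptotic values. They attached a pullback attractor to each stable equilibrium of the past system, proved that it tracks a stable branch at small rates, and separated bifurcation-induced from rate-induced tipping. Their theory concerns equilibria. They left open what happens in higher dimensions, where the frozen dynamics may be periodic or chaotic.

Later work gives criteria for tipping from equilibria in higher dimensions \cite{KJ,WXA}, shows that a uniformly stable branch of general attractors is tracked as a set \cite{AA18}, and assigns tipping probabilities to ensembles on chaotic attractors \cite{AN}. Much less is known about the converse question: after it has passed through bifurcations, what can a trajectory be tracking? The answer need not be an attractor. In analytic systems, an equilibrium that loses stability in a Hopf bifurcation is tracked for a further slow time of order one \cite{Neishtadt}. Special rates can lead to an unstable orbit inside a chaotic attractor \cite{AA20}, or to a fractal saddle \cite{WZA}. The ghost of a chaotic attractor has been discussed as a possible refuge after a crisis \cite{Lohmann}.

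Averaging theorems for chaotic fast motion \cite{Dolgopyat,Kifer,DS} do not settle the question. They start from a random initial state, and rely on expansion or hyperbolicity throughout the evolution. A pullback point attractor is a single trajectory, and any ensemble shrinks to size $e^{-c/r}$ while it follows a stable equilibrium. From then on the state could be exactly one of the exceptional points that these theorems discard.

This paper has three goals:
\begin{itemize}
\item[(a)] to prove a restriction on what a single trajectory can track, valid for typical analytic systems in every dimension, with no hypothesis on their dynamics;
\item[(b)] to deduce that, where the frozen system is hyperbolic or of Lorenz type, the only possibilities are equilibria, periodic orbits and SRB measures of attractors;
\item[(c)] to show by example that both the periodic alternative and the word ``typical'' are needed.
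\end{itemize}

Section~\ref{sec:limits} defines slow limits and proves the main result, Theorem~\ref{thm:main}. Its inequality has the form of Burguet's \cite{Burguet}, which holds for Lebesgue almost every initial point of an autonomous $C^\infty$ system. See \cite{CCE} for a version with a dominated splitting and \cite{CY} for one with noise. Like Burguet, we use Yomdin's theory \cite{Yomdin,Gromov}. The new problem is to replace the randomness of the initial point by that of one analytic vector field, chosen once for all times and rates. An analytic perturbation cannot be confined to the present, and its effect on the past is amplified exponentially. We deal with this in three steps:
\begin{itemize}
\item Short periodic orbits fill a set of dimension at most two in state--parameter space. A polynomial weight can therefore suppress them at small cost elsewhere (Lemma~\ref{lem:weight}).
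\item Away from these orbits, weighted perturbations steer the trajectory independently at finitely many times, at a small exponential cost (Lemma~\ref{lem:steer}).
\item Holding the past fixed in this way, we show that instability without entropy is exponentially unlikely (Proposition~\ref{prop:prob}).
\end{itemize}
The first step uses the auxiliary polynomials of transcendence theory, and the second the adjoint test of control theory. Polynomial perturbations along orbits were used for other prevalence questions in \cite{KH}.

Section~\ref{sec:chaos} draws the consequences for chaotic attractors and saddles, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discuss} says what remains open. Two technical proofs are in the appendices.

\subsection{The setting: typical analytic families}

We study
\begin{equation}
\label{eq:ode}
\frac{dx}{dt}=f(x,\Lambda(rt)),\qquad x\in\R^d,
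\end{equation}
and call $s=rt$ the {\em slow time}. The flow of the {\em frozen system} $\dot x=f(x,\lambda)$ is written $\phi^\lambda_t$.

\begin{asmp}
The shift $\Lambda$ is $C^1$, has $\Lambda'>0$, and tends to $\lambda_\pm$ as $s\to\pm\infty$.
\end{asmp}
This includes $\tanh$ shifts, and linear ramps over bounded intervals. Put $J=[\lambda_-,\lambda_+]$, fix an open ball $X\subset\R^d$, and let $Z=\Xb\times J$.

\begin{asmp}
We have $f=f_0+G$, where $f_0$ is real-analytic near $Z$ and
\begin{equation}
\label{eq:G}
G(z)=\eta\sum_{\alpha}\xi_\alpha\,(z/R)^\alpha,\qquad z=(x,\lambda).
\end{equation}
The sum is over all multi-indices, the $\xi_\alpha$ are independent standard Gaussian vectors in $\R^d$, $\eta>0$, and $Z\subset[-R/4,R/4]^{d+1}$.
\end{asmp}
``Almost every $f$'' refers to this measure. The family $f_0$ is arbitrary, $\eta$ may be as small and $R$ as large as we like, so this is a form of prevalence \cite{HSY}. We rescale so that $R=1$. Then $G$ is almost surely holomorphic on the unit polydisc $\D\subset\C^{d+1}$.

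Let $H$ be the Hilbert space of vector fields $g=\sum c_\alpha z^\alpha$ with $c_\alpha\in\R^d$ and $\|g\|^2=\sum|c_\alpha|^2<\infty$. The monomial vector fields form an orthonormal basis, and $\|g\|\le\sup_\D|g|$. If $g_1,\dots,g_q\in H$ are linearly independent, then
\begin{equation}
\label{eq:split}
G=G^\perp+g_\zeta,\qquad g_\zeta=\zeta_1g_1+\dots+\zeta_qg_q,
\end{equation}
where $\zeta\in\R^q$ is independent of $G^\perp$ and has density proportional to $\exp(-\|g_\zeta\|^2/2\eta^2)$.

We consider trajectories $x_r(t)$ of (\ref{eq:ode}) of two kinds:
\begin{itemize}
\item[(T1)] $x_r(a/r)=x^0$, where $a$ and $x^0$ are fixed before $G$ is drawn;
\item[(T2)] $x_r$ is the pullback attractor of a linearly stable equilibrium $X_-\in X$ of $f(\cdot,\lambda_-)$, that is, the unique trajectory tending to $X_-$ as $t\to-\infty$ \cite[Theorem 2.2]{APW}.
\end{itemize}

\section{Slow limits of trajectories}
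\label{sec:limits}

Let $\Phi(t,t')$ be the derivative of the solution map from time $t'$ to time $t$ along $x_r$. For a matrix $B$ with singular values $\sigma_i$ put
$$
\vol{B}=\max_{0\le k\le d}\|{\wedge^k}B\|=\prod_i\max(1,\sigma_i).
$$
This quantity is submultiplicative.

\begin{defn}
Let $r_j\to0$, and suppose that the trajectories $x_{r_j}$ stay in a compact subset of $X$ up to slow time $b$. They have {\em slow limit} $(K,\mu)$ on $[a,b]$ if the graphs of $s\mapsto x_{r_j}(s/r_j)$ converge to $K\subset X\times[a,b]$ in the Hausdorff metric, and the lifts of Lebesgue measure to these graphs converge weakly to $\mu=\int\mu_s\,ds$. We write $K_s$ for the fibres of $K$, and put
$$
\Gamma(s,s')=\limsup_{j\to\infty}\;r_j\log\vol{\Phi(s'/r_j,s/r_j)}.
$$
\end{defn}

By compactness, slow limits always exist along subsequences. For $a<s<b$ the set $K_s$ is invariant under $\phi^{\Lambda(s)}$: it is the set being tracked at slow time $s$. For almost every $s$, $\mu_s$ is an invariant probability measure on $K_s$, and $h(\mu_s)$ denotes its entropy under the time-one map. The function $\Gamma$ is Lipschitz, and $\Gamma(s,s')/(s'-s)$ is the sum of the positive finite-time Lyapunov exponents of the trajectory.

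\begin{theorem}
\label{thm:main}
For almost every $f$ there is a set $\cR$ of rates, with
$$
\mathrm{Leb}\,(\cR\cap(0,r))\le\exp(-r^{-1/2})\quad\mbox{for all }r>0,
$$
for which the following holds. For every slow limit of (T1) or (T2) along rates outside $\cR$, and almost every $s\in[a,b]$, at least one of these statements is true:
\begin{itemize}
\item[(P)] $K_s$ is a single hyperbolic equilibrium or periodic orbit.
\item[(E)] For every $s'\in(s,b]$,
\begin{equation}
\label{eq:main}
\Gamma(s,s')\le\int_s^{s'}h(\mu_u)\,du .
\end{equation}
\end{itemize}
The set $\cR$ can be chosen to contain none of the rates $1,1/2,1/3,\dots$.
\end{theorem}

In case (P) the orbit may be stable or unstable. Since it is isolated, $K_u$ is its continuation for all $u$ near $s$, so the trajectory tracks a branch in the usual sense. In case (E) all the instability of the trajectory is accounted for by entropy. The proof occupies the rest of this section.

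\subsection{Elementary limits}

\begin{defn}
A compact invariant set is {\em elementary} if each of its orbits is an equilibrium, is periodic, or has $\alpha$- and $\omega$-limit sets consisting of equilibria.
\end{defn}

We first show that elementary fibres give (P).

\begin{lemma}
\label{lem:KS}
For almost every $f$ and almost every $\lambda$, the equilibria and periodic orbits of $\phi^\lambda$ in $\Xb$ are hyperbolic, and the orbits in $\Xb$ that connect equilibria are transverse intersections of invariant manifolds.
\end{lemma}

\proof This is the Kupka--Smale argument \cite{AR}. By Fubini's theorem we may fix $\lambda$. Take finitely many independent polynomial fields $g_l$ with rational coefficients, and condition on $G^\perp$ in (\ref{eq:split}). Consider the maps
$$
(x,\zeta)\mapsto(f(x),D_xf(x)),\qquad (x,\zeta)\mapsto(\Pi(x)-x,D_x\Pi(x)),
$$
where $\Pi$ is a local return map to a rational hyperplane. Consider also the map that sends $\zeta$, a point on the unstable manifold of one hyperbolic equilibrium, and a point on the stable manifold of another (or the same) one, to the difference of the two points. Restrict each map to the open set where it is a submersion.

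By Sard's theorem, for almost every $\zeta$ the first two maps avoid $\{0\}\times\{\mbox{non-hyperbolic}\linebreak[1]\mbox{ matrices}\}$, whose codimension exceeds the dimension of $x$, and $0$ is a regular value of the third. Countably many such maps suffice. Indeed, at any equilibrium, periodic orbit (with its first return map) or connecting orbit, the usual local perturbations give a submersion for some smooth $g_l$. This property survives $C^2$ approximation of the $g_l$ by rational polynomials. \qed

\begin{lemma}
\label{lem:elem}
For all but countably many $s$, the set $K_s$ is internally chain transitive. If in addition it is elementary, and $\Lambda(s)$ is as in Lemma~\ref{lem:KS}, then (P) holds.
\end{lemma}

\proof For each rational open ball $B$, only countably many points of $\{s:K_s\cap B\ne\emptyset\}$ are isolated from one side in that set. Discard these. For any remaining $s$ and $y,y'\in K_s$, the trajectories pass near $y$ at a slow time slightly before $s$, and near $y'$ at one slightly after $s$. In between they form long pseudo-orbits of $\phi^{\Lambda(s)}$ close to $K_s$. This proves the first statement.

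If a hyperbolic equilibrium or periodic orbit $O$ is a proper subset of an internally chain transitive set, that set contains a point of $W^u(O)\setminus O$ \cite{HSZ}. For periodic $O$ this is impossible in an elementary set. So if (P) fails, $K_s$ consists of finitely many equilibria and connecting orbits, and a connection leaves every equilibrium. There is then a cycle of connections. But the unstable dimension strictly decreases along a transverse connection, a contradiction. \qed

\subsection{A weight that suppresses short orbits}

For an integer $T\ge2$, let $P_T$ be the set of $(x,\lambda)\in Z$ whose frozen orbit lies in $\Xb$ and satisfies $\phi^\lambda_\tau(x)=x$ for some $\tau\in[1,T]$. It is compact and subanalytic. It contains all equilibria in $\Xb$ and all periodic orbits in $\Xb$ of period at most $T$.

\begin{lemma}
\label{lem:weight}
For almost every $f$ there is a null set $\cN\subset J$ with the following property. Let $\lambda\notin\cN$, and let $Y\subset X$ be a non-elementary compact invariant set of $\phi^\lambda$. Let $T\ge2$, $\kappa>0$ and $\lambda_0,\dots,\lambda_n\in J\setminus\{\lambda\}$. Then there are $\beta>0$ and a polynomial $Q$ with rational coefficients, with $|Q|\le1$ on $\D$, such that
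$$
|Q|<e^{-\beta}\ \mbox{ on }\ P_T\cup\bigcup_i\big(\Xb\times\{\lambda_i\}\big),\qquad \max_{x\in Y}|Q(x,\lambda)|>e^{-\kappa\beta}.
$$
\end{lemma}

\proof By Lemma~\ref{lem:KS}, almost every fibre of $P_T$ has dimension at most one. By subanalyticity there are only finitely many exceptions, and we put their parameter values into $\cN$. The rest of $P_T$ lies in a compact subanalytic set $P'\subset Z$ of dimension at most two. Such a set is the image of a compact analytic manifold of the same dimension under an analytic map \cite[Theorem 0.1]{BM}. So there are holomorphic maps $\sigma_1,\dots,\sigma_{n_0}$ from the unit ball of $\C^2$ to $\D$, real at real points, such that the images of the ball of radius $1/2$ cover $P'$.

Fix an ordered pair of state coordinates, say $(x_1,x_2)$. For integers $k,m\ge1$ put $D=\lfloor m\sqrt{n_0/k}\rfloor+1$, and consider real polynomials
$$
Q_{k,m}=\sum_{i<D,\ l<k}c_{il}(\lambda)\,x_1^ix_2^l,\qquad \deg c_{il}<D .
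$$
They form a space of dimension $kD^2>n_0m^2$. Hence we can choose one for which every $Q_{k,m}\circ\sigma_i$ vanishes to order $m$ at the origin, normalized by $\sup_\D|Q_{k,m}|=1$. By the Schwarz lemma, $|Q_{k,m}|\le2^{-m}$ on $P'$.

Every coefficient $c_{il}$ is bounded by $1$ on the unit disc, and one of them, which we call $c^{k,m}$, has supremum at least $1/(kD)$ there. The integral $\int_J\log\frac{1+|w|}{|\lambda-w|}\,d\lambda$ is bounded uniformly in $w\in\C$. Factorizing $c^{k,m}$ therefore gives
$$
\int_J-\log|c^{k,m}(\lambda)|\,d\lambda\le C\,(D+\log kD).
$$
By Fatou's lemma, $u_k(\lambda):=\liminf_m\,(-m^{-1}\log|c^{k,m}(\lambda)|)\ge0$ has integral at most $C\sqrt{n_0/k}$. By Fatou's lemma again, $\liminf_ku_k(\lambda)=0$ for almost every $\lambda$. We add the exceptions to $\cN$, for every $T$ and every pair of coordinates.

Now let $\lambda$ and $Y$ be as in the statement. Some non-periodic orbit in $Y$ accumulates at a point $y$ with, say, $f_1(y,\lambda)\ne0$. In a flow box at $y$, this orbit contains infinitely many distinct arcs that are graphs over a fixed interval $I\ni y_1$ of the $x_1$-axis. Some other coordinate, say $x_2$, takes infinitely many values at the points of these arcs with $x_1=y_1$.

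Choose $k$ arcs for which these values are distinct. The Vandermonde determinant of their $x_2$-coordinates is a non-zero analytic function of $x_1$. It is thus bounded away from zero on a set $I'\subset I$ of at least half the measure of $I$, and
$$
\Big|\sum_ic_{il}(\lambda)x_1^i\Big|\le C_k\max_Y|Q_{k,m}(\cdot,\lambda)|\qquad(x_1\in I',\ l<k),
$$
with $C_k$ independent of $m$. By the Remez inequality, the coefficients of a polynomial of degree less than $D$ are at most $C_I^D$ times its supremum on $I'$, where $C_I$ depends only on $I$. Hence $|c^{k,m}(\lambda)|\le C_kC_I^D\max_Y|Q_{k,m}(\cdot,\lambda)|$, and
$$
\liminf_{m\to\infty}\Big(-\frac1m\log\max_Y|Q_{k,m}(\cdot,\lambda)|\Big)\le u_k(\lambda)+\sqrt{n_0/k}\,\log C_I .
$$
For a suitable $k$ the right side is less than $\kappa\log2$.

Multiply $Q_{k,m}$ by one linear factor in the parameter, bounded by $1$ on $\D$, for each $\lambda_i$ and each exceptional fibre of $P_T$. This changes the maximum on $Y$ by a factor independent of $m$. For a suitable large $m$ the required inequalities hold with $\beta=m\log2-1$. They survive a small change that makes the coefficients rational. \qed

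\subsection{Steering the trajectory}

Until the end of the section we consider a trajectory of type (T1) and write $N=1/r$, $z(t)=(x_r(t),\Lambda(rt))$.

For each integer $M$ there is an $L=L(M)\ge1$ with the following property. Whenever $|G|\le M$ on $\frac34\D$, the field $f$ and its first two $x$-derivatives are bounded by $L$ on a fixed complex neighbourhood of $\Xb$, for all $\lambda\in J$.

\begin{defn}
A {\em test} consists of:
\begin{itemize}
\item a starting pair $(a,x^0)$, an integer $M$, and a rational $\eps\in(0,1/2)$;
\item {\em nodes} $a=s_0<s_1<\dots<s_n$, rational for $i\geq1$, with $L(s_i-s_{i-1})\le\eps$;
\item a set $\cA\subset\{1,\dots,n\}$ of {\em active} indices, and an element $i_*\in\cA$;
\item a rational $\gamma>0$, and a rational polynomial $Q$ with $|Q|\le1$ on $\D$.
\end{itemize}
\end{defn}
Given a test, put
$$
t_i=s_iN,\quad I_i=[t_{i-1},t_i],\quad A=L(s_n-a)+10,\quad W=Q^{2\lceil\gamma N/2\rceil},\quad q=d\,|\cA|.
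$$
Define $S:H\to\R^q$ by
$$
(Sg)_i=\int_{I_i}\Phi(t_i,t)\,W(z(t))\,g(z(t))\,dt,\qquad i\in\cA .
$$
This is the first-order effect of the perturbation $Wg$ over each active interval. We use three conditions.
\begin{itemize}
\item[(C1)] $|G|\le M$ on $\frac34\D$, and $x_r(t)\in X$ for $t_0\le t\le t_n$.
\item[(C2)] If $i\notin\cA$ and $t\in I_i$, then $|W(x,\Lambda(rt))|\le e^{-AN}$ for all complex $x$ with $|x-x_r(t)|\le r$.
\item[(C3)] There are monomial fields $g_1,\dots,g_q$ of degree at most $N^2$ such that the matrix $S_0$ with columns $Sg_l$ is invertible and $\|S_0^{-1}\|\le e^{7\eps N}$.
\end{itemize}

\begin{lemma}
\label{lem:steer}
Consider a slow limit and an $s\in(a,b)$ such that $\Lambda(s)\notin\cN$ and $K_s$ is non-elementary. Let $s'\in(s,b]$ be rational, let $|G|\le M$ on $\frac34\D$, and let $\eps>0$ be rational and small. Then there is a test with $s_n=s'$ and $s_{i_*-1}<s<s_{i_*}$ for which (C1)--(C3) hold at $r=r_j$ for all large $j$.
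\end{lemma}

\proof {\em Step 1: the weight.} Let $c_0=\min_{[a,b]}\Lambda'$, and assume $\eps\max_{[a,b]}\Lambda'\le1$. Choose $T\ge2$ so large that
\begin{equation}
\label{eq:T}
\sum_{l\ge0}4\,\big(\eps c_0(T/2+l)\big)^{-2}\le\frac18 .
\end{equation}
Choose nodes as required, none equal to $s$. Apply Lemma~\ref{lem:weight} with $Y=K_s$, $\lambda_i=\Lambda(s_i)$ and $\kappa=(\eps/A)^{n+2}$. Define levels
$$
\ell_i=-\log\max\{|Q(x,\Lambda(u))|:(x,u)\in K,\ s_{i-1}\le u\le s_i\},
$$
so that $\ell_{i_*}<\kappa\beta$. On a logarithmic scale the interval $(A/\beta,\eps/\kappa\beta)$ has length $(n+1)\log(A/\eps)$, whereas each interval $[\eps/\ell_i,A/\ell_i]$ has length $\log(A/\eps)$. So the first interval contains a rational $\gamma$ such that no $\gamma\ell_i$ lies in $[\eps,A]$.

Let $\cA=\{i:\gamma\ell_i<\eps\}$, which contains $i_*$. For large $j$, conditions (C1) and (C2) hold. Moreover:
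\begin{itemize}
\item $W\le e^{-AN}$ on a fixed neighbourhood $U$ of $P_T\cup\bigcup_i(\Xb\times\{\lambda_i\})$ in $Z$;
\item $\max_{t\in I_i}W(z(t))\ge e^{-\eps N}$ for every $i\in\cA$.
\end{itemize}
For the second point, note that the maximum defining $\ell_i$ is attained strictly between the nodes.

{\em Step 2: the adjoint.} We claim that $\|S^*p\|\ge e^{-6\eps N}$ for all unit vectors $p=(p_i)_{i\in\cA}$ and all large $j$. Suppose this fails along a subsequence. Put $\psi(t)=\Phi(t_i,t)^{\top}p_i$ on active $I_i$ and $\psi=0$ elsewhere, so that
$$
\langle p,Sg\rangle=\int W\,\langle\psi,g\rangle\,dt,\qquad e^{-\eps N}|p_i|\le|\psi|\le e^{\eps N}\ \mbox{ on active } I_i .
$$
Let $\mathsf m$ be the maximum of $\int W|\psi|\,dt$ over all time intervals of length one. Below, $c>0$ denotes constants independent of $j$.

Some $p_i$ has $|p_i|\ge n^{-1/2}$. Since $|W|\le1$ on $\D$, the function $W(z(t))$ has bounded derivative. It is therefore at least $\frac12e^{-\eps N}$ on a subinterval of $I_i$ of length $ce^{-\eps N}$. This gives $\mathsf m\ge ce^{-3\eps N}$. A maximizing interval then contains an active time $t^\circ$ with $W(z(t^\circ))\ge ce^{-4\eps N}$, and so $z(t^\circ)\notin U$.

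Pass to a further subsequence along which $z(t^\circ+t)\to(y(t),\lambda^\circ)$ and $\psi(t^\circ+t)/|\psi(t^\circ)|\to\psi^\circ(t)$, locally uniformly in $t$. This is possible because $\lambda^\circ$ is not one of the $\lambda_i$, so that $t^\circ$ is far from the nodes. The limit $\psi^\circ$ solves a linear equation and never vanishes. The frozen orbit $y$ lies in $X$ and not in $P_T$, so it is injective on $[-T/2,T/2]$.

By the Tietze and Weierstrass theorems there is a fixed polynomial field $V(x)$ with $|V|\le2$ on $\Xb$ and $\langle\psi^\circ,V(y)\rangle\ge\frac23|\psi^\circ|$ on $[-T/2,T/2]$. For large $j$ we get
$$
\langle\psi(t),V(x_r(t))\rangle\ge\tfrac12|\psi(t)|\qquad\mbox{for }|t-t^\circ|\le T/2 .
$$
Now set
$$
\chi(\lambda)=\left(\frac{\sin w}{w}\right)^2,\qquad w=\eps N\,(\lambda-\Lambda(rt^\circ)).
$$
On the unit disc $|\chi|\le e^{2\eps N}$, so $\|\chi V\|\le Ce^{2\eps N}$. Along the trajectory $\chi$ is non-negative, is at least $1/2$ for $|t-t^\circ|\le1$, and is at most $(\eps c_0|t-t^\circ|)^{-2}$.

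The times with $|t-t^\circ|\le T/2$ therefore contribute at least $\mathsf m/4$ to $\langle p,S(\chi V)\rangle$. By (\ref{eq:T}), the other times contribute at most $\mathsf m/8$ in absolute value. Hence $\|S^*p\|\ge ce^{-5\eps N}$, which is a contradiction.

{\em Step 3: the columns.} Since $|z^\alpha|\le4^{-|\alpha|}$ on $Z$, deleting the monomials of degree above $N^2$ changes $S$ by at most $e^{-N^2}$. Among the polynomially many columns that remain, choose $q$ whose determinant is largest in absolute value. By Cramer's rule, every other remaining column is a combination of these with coefficients bounded by $1$. So the smallest singular value drops by at most a polynomial factor, and (C3) follows. \qed

\subsection{Instability without entropy is unlikely}

Given a test, write $t_*=t_{i_*}$ and $s_*=s_{i_*}$. Let $\cC$ be a partition of $\Xb$ by a cubic grid. The {\em itinerary} of the trajectory is the word $w$ that lists the cells containing $x_r(t_*+l)$, for $l=0,\dots,\lfloor t_n-t_*\rfloor$. A {\em code} assigns to each $r$ a probability vector $\pi_r$ on the words of this length. It does not depend on $G$.

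\begin{prop}
\label{prop:prob}
For each test there is a $\rho>0$ with the following property. If $\cC$ has mesh at most $\rho$, then for every code and all small $r$, the probability that (C1)--(C3) hold together with
\begin{equation}
\label{eq:bad}
\log\vol{\Phi(t_n,t_*)}\ge-\log\pi_r(w)+(20d+3)\,\eps N
\end{equation}
is at most $e^{-\eps N}$.
\end{prop}

The proof is in Appendix~A. The link with entropy comes from a standard coding argument, given in Appendix~B.

\begin{lemma}
\label{lem:code}
For given $s_*\le s_n$ there is a countable family of pairs $(\cC,\pi)$ with the following property. For every slow limit and all $\rho,\eps>0$, some pair in the family has mesh at most $\rho$ and satisfies, along a subsequence,
$$
\lim_{j\to\infty}\big(-r_j\log\pi_{r_j}(w)\big)\le\int_{s_*}^{s_n}h(\mu_u)\,du+\eps .
$$
\end{lemma}

\proof {\bf (of Theorem~\ref{thm:main})} Allow as starting pairs the one in (T1) and all rational pairs. There are then countably many combinations of a test with a pair $(\cC,\pi)$ from Lemma~\ref{lem:code} of sufficiently small mesh. For the $l$th combination, let $\cR_l$ be the set of rates at which the event of Proposition~\ref{prop:prob} occurs.

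By Fubini's theorem, $\exp(r^{-1/2})$ is almost surely integrable over $\cR_l$ near $0$. By the Borel--Cantelli lemma, $\cR_l$ almost surely contains only finitely many reciprocals of integers. Choose $\delta_l>0$ so that $\cR_l\cap(0,\delta_l)$ contains none of them, and so that the integral over this set is at most $2^{-l}$. Put
$$
\cR=\bigcup_{l\ge1}\big(\cR_l\cap(0,\delta_l)\big).
$$
This set has the stated size, and any sequence $r_j\to0$ outside $\cR$ eventually avoids each $\cR_l$.

Consider a slow limit of type (T1). By Lemma~\ref{lem:elem}, it suffices to prove (E) when $\Lambda(s)\notin\cN$ and $K_s$ is non-elementary. By continuity we may take $s'$ rational, and we pass to a subsequence that realizes the upper limit in $\Gamma(s,s')$.

Take the test given by Lemma~\ref{lem:steer}, then $\rho$ from Proposition~\ref{prop:prob}, and then the code given by Lemma~\ref{lem:code}. For large $j$, conditions (C1)--(C3) hold, so (\ref{eq:bad}) fails. Since $L(s_*-s)\le\eps$, we obtain
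$$
\Gamma(s,s')\le\int_s^{s'}h(\mu_u)\,du+(21d+4)\,\eps .
$$
As $\eps$ is arbitrary, this is (\ref{eq:main}).

For (T2), there is an $a'\le a$ such that the following holds for $s\le a'$ and all $r$. The flow is a uniform contraction on a small ball about $X_-$, in an adapted norm, and this ball contains the pullback attractor. Start a trajectory from a rational point of the ball at a rational slow time $a''<a'$. Given any $B>0$, if $a''$ is sufficiently negative then this trajectory stays within $e^{-BN}$ of the pullback attractor for $a\le s\le b$. For large $B$ the two trajectories have the same $K_s$ and $\mu_s$, and their matrices $\Phi$ differ by at most $1$, so they also have the same $\Gamma$. This reduces (T2) to (T1). \qed

\section{Tracking of chaotic attractors and saddles}
\label{sec:chaos}

We now express (E) in terms of the frozen system alone. Recall that a continuous invariant splitting $\R^d=E\oplus F$ over a compact invariant set is {\em dominated} if, for all large $m$, the map $D\phi_m$ stretches every unit vector of $F$ at least twice as much as every unit vector of $E$ at the same point. A {\em basic set} is a transitive, locally maximal hyperbolic set.

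\begin{theorem}
\label{thm:srb}
Consider a slow limit as in Theorem~\ref{thm:main}. For almost every $s$ at which (P) fails, the following hold.
\begin{enumerate}
\item For every dominated splitting $E\oplus F$ over $K_s$,
$$
h(\mu_s)\ge\int\log\big|\det D\phi_1^{\Lambda(s)}|_F\big|\,d\mu_s .
$$
\item If $K_s$ lies in a basic set $\Omega$, then $\Omega$ is an attractor, $K_s=\Omega$, and $\mu_s$ is its SRB measure.
\item If $d=3$ and $K_s$ lies in a transitive singular-hyperbolic (Lorenz-type) attractor $\Omega$, then $K_s=\Omega$ and $\mu_s$ is its SRB measure.
\item $K_s$ does not lie in a normally hyperbolic torus with quasi-periodic flow and an unstable normal direction.
\end{enumerate}
\end{theorem}

\proof For case 1, let $s$ satisfy (E). We may assume that $s$ is a Lebesgue point of $u\mapsto h(\mu_u)$, and of $u\mapsto\int\theta\,d\mu_u$ for every continuous $\theta$.

Take a narrow cone field about $F$. For large $m$, the map $D\phi_m$ sends it strictly into itself. The Jacobian of $D\phi_m$ on any $(\dim F)$-plane in the cone is within a factor $2$ of $e^{\theta_m}$, where $\theta_m=\log|\det D\phi_m|_F|$.

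Extend the cones and $\theta_m$ continuously to a neighbourhood of $K_s$. The same statements then hold, with factor $4$, for the time-$m$ maps of (\ref{eq:ode}) along the trajectory, when the slow time is near $s$ and $j$ is large. Multiplying Jacobians, and averaging the starting time over $[0,m)$, gives
$$
\Gamma(s,s')\ge\frac1m\int_s^{s'}\Big(\int\theta_m\,d\mu_u-\log4\Big)\,du
$$
for $s'$ near $s$. Combine this with (\ref{eq:main}), divide by $s'-s$ and let $s'\to s$. Since $\int\theta_m\,d\mu_s=m\int\theta_1\,d\mu_s$, case 1 follows as $m\to\infty$.

For case 2, take $F=E^u$. By Bowen and Ruelle \cite{BR}, $h(\nu)\le\int\theta_1\,d\nu$ for every invariant measure $\nu$ on $\Omega$. Equality occurs only if $\Omega$ is an attractor and $\nu$ is its SRB measure, which has full support.

For case 3, take for $F$ the two-dimensional bundle on which area is expanded. The point mass at an equilibrium has $h=0<\int\theta_1$. For every other ergodic measure, $\int\theta_1$ is the only positive Lyapunov exponent, and it bounds $h$ by Ruelle's inequality. So case 1 forces $\mu_s$ to give no mass to equilibria and to satisfy Pesin's entropy formula. It is therefore an SRB measure \cite{LY}. That measure is unique \cite{LeYa} and has full support \cite{APPV}.

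For case 4, take for $F$ the unstable normal bundle. Then $h(\mu_s)=0<\int\theta_1\,d\mu_s$, contradicting case 1. \qed

\begin{corol}
\label{cor:list}
Let $J'\subset J$ be a set of parameters at which the chain recurrent set of the frozen flow in $\Xb$ is a finite disjoint union of basic sets and, if $d=3$, singular-hyperbolic attractors. Then for almost every $s$ with $\Lambda(s)\in J'$, a slow limit as in Theorem~\ref{thm:main} is one of the following:
\begin{itemize}
\item an equilibrium;
\item a periodic orbit;
\item a whole chaotic attractor, with $\mu_s$ its SRB measure.
\end{itemize}
\end{corol}

\proof By Lemma~\ref{lem:elem}, $K_s$ is chain transitive, so it lies in one of the pieces. Now apply Theorem~\ref{thm:srb}. \qed

Nothing is assumed about parameters outside $J'$. The trajectory may already have passed through sinks, delayed bifurcations, homoclinic tangencies or non-hyperbolic chaos.

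Two consequences for tipping follow. First, the SRB measure describes the single trajectory that has tipped onto a chaotic attractor, although no ensemble is left to justify using it. Second, suppose a crisis turns a chaotic attractor into a hyperbolic saddle. The trajectory cannot remain near this saddle for a slow time of order one, unless it sits on a single periodic orbit of the saddle. Chaotic ghosts therefore give no delay of the kind that follows a Hopf bifurcation.

\section{Examples}
\label{sec:examples}

\subsection{Both exceptions are necessary}

Let $\Lambda$ be analytic, and suppose that the branch of $f_0$ starting at $X_-$ first loses stability by a transversal crossing of one simple complex pair of eigenvalues. This persists when $G$ is small, and so has positive probability. By Neishtadt's theorem \cite{Neishtadt}, the pullback attractor tracks the unstable part of the branch over a slow time interval independent of $r$. On this interval $h(\mu_s)=0$ and $\Gamma>0$. Hence (E) fails, and (P) cannot be dropped or restricted to stable orbits.

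To see that typicality is needed, consider on $\C^2\times\R$ the polynomial family
$$
\dot v_k=(1+i\omega_k-|v_k|^2)\,v_k\quad(k=1,2),\qquad\dot y=\lambda y,
$$
with $\omega_1/\omega_2$ irrational. Start at $|v_1|=|v_2|=1$, $y=0$. For every sequence of rates, $K_s$ is a torus with zero entropy. Where $\Lambda>0$ we have $\Gamma(s,s')=\int_s^{s'}\Lambda>0$, so both (P) and (E) fail.

\subsection{The onset of chaotic convection}

Let $f_0$ be the Lorenz model
$$
\dot x_1=10(x_2-x_1),\qquad\dot x_2=\lambda x_1-x_2-x_1x_3,\qquad\dot x_3=x_1x_2-\tfrac83x_3,
$$
with $0<\lambda_-<1$ and $\lambda_+>28$. Let $X$ contain an absorbing ellipsoid. At $\lambda=28$ there is a robust singular-hyperbolic attractor \cite{Tucker}. For small $\eta$, and with probability close to one, it persists for $f$ in a fixed trapping region, for all $\lambda$ in an interval $J'$ about $28$.

The pullback attractor starts from the conductive state and meets a complicated sequence of bifurcations before $\Lambda$ reaches $J'$. Our results need no information about them. Consider almost any $s$ with $\Lambda(s)\in J'$ at which $K_s$ meets the trapping region. Being chain transitive, $K_s$ lies in the attractor. Either it is one equilibrium or periodic orbit, or it is the whole attractor and the local time averages of the trajectory are those of the SRB measure.

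\section{Discussion}
\label{sec:discuss}

The tracking results of \cite{APW,AA18} say that stable branches are followed. Theorem~\ref{thm:main} supplies a converse for typical analytic systems of any dimension. Outside a thin set of rates, a trajectory can be more unstable than its entropy allows only by starting on a single equilibrium or periodic orbit. In the hyperbolic case this gives a complete list of what can be tracked.

Several questions are not answered here. The theorem does not say when a delayed equilibrium or periodic orbit is abandoned, or which attractor is reached next. Both may depend on the sequence of rates. It holds for almost every family, and gives no test for a particular one such as the unperturbed Lorenz equations. We have also treated only increasing shifts.

Finally, (\ref{eq:main}) involves the exponents of the trajectory itself. Without a dominated splitting these may be smaller than the exponents of the frozen measures $\mu_s$. We do not know whether $\mu_s$ then satisfies Pesin's entropy formula for almost every $s$ at which (P) fails. A positive answer would extend Corollary~\ref{cor:list} to attractors of H\'enon type.

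\appendix

\section*{Appendix A: Proof of Proposition~\ref{prop:prob}}
\setcounter{section}{1}
\setcounter{theorem}{0}

Write $\|\sigma\|_m$ for the largest norm of the derivatives of $\sigma$ of orders $1$ to $m$. We use the Yomdin--Gromov lemma \cite{Yomdin,Gromov} in the following form. Let $\sigma:[0,1]^k\to\R^D$ satisfy $\|\sigma\|_m\le B$, where $B\ge1$. Then the preimage of any unit ball is covered by the images of at most $C(m,k,D)\,B^{k/m}$ maps $\tau:[0,1]^k\to[0,1]^k$ with $\|\sigma\circ\tau\|_m\le1$.

\begin{lemma}
\label{lem:yomdin}
Consider a family of $C^\infty$ maps of $\R^D$ whose derivatives of each positive order are uniformly bounded. For each $\delta>0$ there are $m$, $\rho_1$ and $C$ with the following property. Let $F_1,\dots,F_p$ belong to the family, let $k\le D$, and let $\sigma:[0,1]^k\to\R^D$ have $\|\sigma\|_m\le\rho_1$. Put $\sigma_l=F_l\circ\dots\circ F_1\circ\sigma$. Then for any balls $B_l$ of radius $\rho_1$,
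$$
\int_{\{\sigma_l\in B_l\ \mathrm{for}\ 1\le l\le p\}}\mathrm{Jac}\,\sigma_p\le Ce^{\delta p}.
$$
\end{lemma}

\proof This is Yomdin's iteration. Let $L_1\ge1$ bound the first derivatives, and group the maps in blocks of length $\ell$. After rescaling space by $1/\rho_1$, with $\rho_1$ small, the derivatives of each block of orders $2$ to $m$ are at most $1$. A block then sends a map with $\|\cdot\|_m\le1$ to one with $\|\cdot\|_m\le C_mL_1^\ell$. So each block multiplies the number of charts by at most $C'_mL_1^{\ell k/m}$. Choosing first $m$ and then $\ell$ large makes this at most $e^{\delta\ell}$. Each final chart contributes a bounded amount to the integral, and an incomplete last block costs a bounded factor. \qed

\proof {\bf (of Proposition~\ref{prop:prob})} Constants may depend on the test, and $r$ is small.

{\em Step 1: finitely many variables.} There are polynomially many choices of the monomials in (C3). It therefore suffices to prove the bound $Ce^{-2\eps N}$ for one choice. Apply (\ref{eq:split}) to $Wg_1,\dots,Wg_q$, which are linearly independent and bounded by $1$ on $\D$. The event $\|g_\zeta\|>N$ has probability $O(e^{-cN^2})$, and we discard it. Fix $G^\perp$, and let $\cE\subset\R^q$ be the set of remaining $\zeta$ for which (C1)--(C3) and (\ref{eq:bad}) hold.

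{\em Step 2: a shooting map.} For $i\in\cA$, let $i^-$ be the preceding active index, or $0$ if there is none. Let $Y_i(\zeta)$ be the state of the trajectory at time $t_i$. Fix $\zeta^\circ\in\cE$. Let $\Psi_i(\zeta)$ be the state at time $t_i$ of the solution with parameter $\zeta$ that starts from $Y_{i^-}(\zeta^\circ)$ at time $t_{i^-}$, and put $\Psi=(\Psi_i)_{i\in\cA}$.

Let $\zeta$ be complex with $|\zeta-\zeta^\circ|<e^{-2\eps N}$. By (C2) and Gronwall's inequality, on the inactive intervals this solution deviates from the trajectory for $\zeta^\circ$ by at most
$$
CNe^{-AN}e^{L(s_n-a)N}\le e^{-9N}<r .
$$
On $I_i$ the deviation grows to at most $CNe^{-\eps N}$. So $\Psi$ is holomorphic and bounded on this ball. The same estimate gives $\Psi'(\zeta^\circ)=S_0+O(e^{-9N})$, and hence $\|\Psi'(\zeta^\circ)^{-1}\|\le2e^{7\eps N}$.

By Cauchy's estimate, $\|\Psi''\|\le Ce^{4\eps N}$ on the ball of half the radius. Therefore
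$$
\Xi(\zeta):=\zeta^\circ+\Psi'(\zeta^\circ)^{-1}\big(\Psi(\zeta)-\Psi(\zeta^\circ)\big)
$$
satisfies $\|\Xi'-\mathrm{Id}\|\le Ce^{-\eps N}$ for $|\zeta-\zeta^\circ|\le e^{-12\eps N}$. It has a holomorphic inverse on the ball of radius $\frac12e^{-12\eps N}$.

{\em Step 3: holding the past fixed.} Let $Y_<$ and $\Psi_<$ collect the components with active index $i<i_*$. By induction on $i$, the fibre of $Y_<$ through $\zeta^\circ$ coincides near $\zeta^\circ$ with the fibre of $\Psi_<$. On this fibre, $Y_<'$ is $\Psi_<'$ multiplied on the left by a block triangular matrix with identity diagonal. So the two derivatives have the same kernel and the same Jacobian
$$
\mathcal J=\sqrt{\det(Y_<'Y_<'^{\top})}.
$$
If there is no active index below $i_*$, the fibre is the whole space and $\mathcal J=1$.

Put $\varrho=e^{-13\eps N}$. Let $\Sigma(\zeta^\circ)$ be the image under $\Xi^{-1}$ of a cube of half-side $\varrho$, centred at $\zeta^\circ$, in the affine space $\zeta^\circ+\ker\Psi_<'(\zeta^\circ)$. This {\em patch} lies in the fibre, has diameter at most $C\varrho$, and contains all points of the fibre within $\varrho/2$ of $\zeta^\circ$.

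Since $\Psi_<'=\Psi_<'(\zeta^\circ)\,\Xi'$, the function $\mathcal J$ is positive on the patch and varies there by a factor $1+o(1)$. The same is true of the density of $\zeta$, because $\|g_{\zeta^\circ}\|\le N$.

{\em Step 4: the bad part of a patch.} Let $\zeta\in\cE\cap\Sigma(\zeta^\circ)$, and let $\tilde\Psi$ be the shooting map based at $\zeta$. For $u\in\R^d$, define $\iota u\in\R^q$ by requiring that $\tilde\Psi'(\zeta)\,\iota u$ has component $u$ at $i_*$ and zero at every other active index. Then $\|\iota\|\le2e^{7\eps N}$.

The variation of the trajectory in the direction $\iota u$ vanishes at the active nodes before $t_*$, so $\iota u$ is tangent to the patch. It equals $u$ at $t_*$, and $\Phi(t_i,t_*)u$ at later active nodes. By (C2) it equals $\Phi(t_n,t_*)u+O(e^{-N}|u|)$ at $t_n$. An error of norm at most $1$ changes $\vol{\Phi}$ by a factor of at most $2^d$.

Parametrize the patch by the unit cube, through $\Xi^{-1}$. By the preceding paragraph and (\ref{eq:bad}), there are a $k$ with $1\le k\le d$ and a coordinate $k$-plane of the cube along which the map to the state $x_r(t_n)$ has, at $\zeta$, a Jacobian of at least
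\begin{equation}
\label{eq:jac}
c\,(\varrho e^{-7\eps N})^d\,\vol{\Phi(t_n,t_*)}\ge\frac{c\,e^{3\eps N}}{\pi_r(w)} .
\end{equation}

Consider any slice of the cube parallel to a coordinate $k$-plane. On it, let $\sigma$ be the map
$$
(x_r(t_*),\zeta-\zeta^\circ)=(\Psi_{i_*}(\zeta),\zeta-\zeta^\circ).
$$
It is holomorphic and bounded on a complex neighbourhood of the cube of radius $ce^{\eps N}$. Hence $\|\sigma\|_m\to0$ as $r\to0$, for each $m$.

Multiply the vector field by a fixed smooth cutoff in $(x,\zeta-\zeta^\circ)$ that equals $1$ near $\Xb\times\{0\}$, and keep $\zeta$ constant in time. The resulting time-one maps of $\R^{d+q}$ have derivative bounds that depend only on the test. Apply Lemma~\ref{lem:yomdin} to them with $\delta=\eps/(s_n-a)$, and define $\rho=\rho_1/2$. The final fraction of a time step changes Jacobians by a bounded factor.

It follows that the points of $\cE$ in the slice that have itinerary $w$, and satisfy (\ref{eq:jac}) along the slice, have measure at most
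$$
Ce^{\eps N}\cdot\pi_r(w)\,e^{-3\eps N}.
$$
Sum over $w$, integrate over parallel slices, and sum over the finitely many coordinate planes. We find that $\cE$ occupies a fraction at most $Ce^{-2\eps N}$ of each patch.

{\em Step 5: summation.} In each fibre of $Y_<$, take a maximal $\varrho/2$-separated subset of the points of $\cE$. The patches centred at these points cover the part of $\cE$ in the fibre, and their overlap is bounded in terms of $q$.

By the coarea formula, the probability of a set of regular points of $Y_<$ is obtained by integrating the density of $\zeta$, divided by $\mathcal J$, along each fibre and then over all fibres. By Step 3 this integrand is nearly constant on each patch. By Step 4, the probability of $\cE$ is therefore at most $Ce^{-2\eps N}$ times the total probability of the regular points, which is at most $1$. \qed

\section*{Appendix B: Proof of Lemma~\ref{lem:code}}

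\proof We use grids with rational side and rational shift, and Markov codes
$$
\pi_r(w)=|\cC|^{-m}\prod_{l}\pi^{s_*+rl}(w_{l+m}\mid w_l,\dots,w_{l+m-1}).
$$
Here the transition probabilities $\pi^u$ are positive, rational, and piecewise constant in $u$ with finitely many rational breakpoints. This is a countable family. If $s_*=s_n$ there is nothing to prove, so let $s_*<s_n$.

Along a subsequence, the measures $r\sum_l\delta_{(x_r(t_*+l),\,s_*+rl)}$ converge to some $\int\nu_u\,du$. Almost every $\nu_u$ is invariant under $\phi_1^{\Lambda(u)}$, and
$$
\mu_u=\int_0^1(\phi_\tau^{\Lambda(u)})_*\nu_u\,d\tau .
$$
Entropy is affine and invariant under conjugacy, so $h(\nu_u)=h(\mu_u)$.

Shift a fine grid along the diagonal by many distinct small rational amounts. Each point lies on the boundaries of at most $d$ of the shifted grids. So we can choose $\cC$ with $\int\nu_u(\partial\cC)\,du$ as small as we like.

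Pass to a further subsequence along which the joint empirical measures of state, future itinerary and slow time converge. For almost every $u$, the limit is an invariant measure that extends $\nu_u$, and under which the state lies in the closure of the cell $w_0$. Thus the state determines $w_0$ off $\partial\cC$, and leaves at most $2^d$ choices on $\partial\cC$. By the Abramov--Rokhlin formula, the entropy rate of the limiting symbol process is at most
$$
h(\mu_u)+\nu_u(\partial\cC)\,d\log2 .
$$

The conditional entropy of $w_m$ given $w_0,\dots,w_{m-1}$ decreases to this entropy rate as $m\to\infty$. By dominated convergence, for large $m$ its integral over $[s_*,s_n]$ is at most $\int h(\mu_u)\,du+\eps/2$.

Mix the corresponding conditional probabilities with a small multiple of the uniform distribution, and approximate the result in $L^1(du)$ by transition probabilities $\pi^u$ from our family. Then $-r\log\pi_r(w)$ converges to the integral over $u$ of the expectation of $-\log\pi^u(w_m\mid w_0,\dots,w_{m-1})$. This can be made to exceed the integrated conditional entropy by less than $\eps/2$. \qed

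\end{document}
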